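\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\morse}{\partial_M}
\newcommand{\rel}[2]{(\partial_M #1,#2)}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}

\title[Connected components of Morse boundaries]{A short proof of Karrer's theorem on connected components of Morse boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karrer described the connected components of the Morse boundary of a right-angled Coxeter group whose defining graph splits along a clique or along a subgraph of a non-trivial join. She deduced this from a theorem on CAT(0) spaces with a treelike block decomposition. We give a short proof of both results. A component selects one side of every wall, and any two of its points produce a point of the space lying on all selected sides. That point determines the block whose boundary contains the component.
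\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Karrer \cite{Kar}, which locates the connected components of the Morse boundaries of certain right-angled Coxeter groups. The same argument proves her more general theorem on CAT(0) spaces.

\subsection{Motivation}
The \emph{Morse boundary} $\morse\Sigma$ records the directions in which a proper geodesic space $\Sigma$ resembles a hyperbolic space. It was introduced for CAT(0) spaces by Charney--Sultan \cite{CS} and in general by Cordes \cite{Cor}, and it is invariant under quasi-isometries. Charney--Sultan \cite[Sec.~4.2]{CS} told two right-angled Coxeter groups apart by showing that one has a circle in its Morse boundary while the other has totally disconnected Morse boundary. For the second group, they cut the space into convex pieces arranged along a tree. Karrer turned this example into a general method.

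To state her results, let $B$ be a closed convex subset of a proper CAT(0) space $\Sigma$. The \emph{relative Morse boundary} $\rel{B}{\Sigma}$ is the set of points of $\morse\Sigma$ that can be represented by a geodesic ray in $B$. Unless we say otherwise, it is topologized as a subspace of $\morse\Sigma$.

\subsection{Right-angled Coxeter groups}
A finite simplicial graph $\Delta$ defines a \emph{right-angled Coxeter group} (RACG) $W_\Delta$. Its generators are the vertices of $\Delta$, and its relations say that each generator is an involution and that adjacent generators commute. We write $\Sigma_\Delta$ for its Davis complex. A \emph{clique} is a complete graph, possibly empty. The \emph{join} $J_1*J_2$ of two disjoint graphs is their union together with all edges from $J_1$ to $J_2$. It is \emph{non-trivial} if neither factor is a clique.

\begin{thm}[Karrer]\label{thm:racg}
Let $\Delta=\Delta_1\cup\Delta_2$ be a finite simplicial graph, where $\Delta_1$ and $\Delta_2$ are distinct proper induced subgraphs, and put $\Lambda=\Delta_1\cap\Delta_2$. Assume that $\Lambda$ is a clique, or that $\Lambda\subseteq J_1*J_2\subseteq\Delta$ for a non-trivial join of induced subgraphs $J_1,J_2$. If a connected component of $\morse\Sigma_\Delta$ has more than one point, then it is a $W_\Delta$-translate of a connected component of $\rel{\Sigma_{\Delta_i}}{\Sigma_\Delta}$ for some $i\in\{1,2\}$. In particular, it is homeomorphic to such a component.
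\end{thm}

\subsection{CAT(0) spaces with a treelike block decomposition}
The geometric statement behind Theorem~\ref{thm:racg} involves no group. It concerns a space covered by closed convex \emph{blocks} that meet along \emph{walls} in the pattern of a tree; see Definition~\ref{def:blocks}.

\begin{thm}[Karrer]\label{thm:cat}
Let $\B$ be a treelike block decomposition of a proper CAT(0) space $\Sigma$, and assume that no Morse geodesic ray of $\Sigma$ lies in a wall. If a connected component of $\morse\Sigma$ has more than one point, then it is a connected component of $\rel{B}{\Sigma}$ for some $B\in\B$.
\end{thm}

We also recover her criterion for total disconnectedness.

\begin{cor}[Karrer]\label{cor:td}
In Theorem~\ref{thm:cat}, if $\rel{B}{\Sigma}$ is totally disconnected as a subspace of $\morse B$ for every block $B$, then $\morse\Sigma$ is totally disconnected. The same holds in Theorem~\ref{thm:racg}, with $\Sigma=\Sigma_\Delta$ and $B\in\{\Sigma_{\Delta_1},\Sigma_{\Delta_2}\}$.
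\end{cor}

\subsection{Earlier proofs and the present one}
The proof in \cite{Kar} assigns to each ray an itinerary in the tree of blocks and sorts the components into three types. It combines a cutset property of walls, modelled on a lemma of Ben-Zvi--Kropholler \cite[Lem.~3.1]{BZK}, with a proof that a Morse ray of infinite itinerary is determined by that itinerary.

The closest later work is by Fioravanti--Karrer \cite[Thm.~A]{FK}. They give a simpler proof that applies to all finitely generated groups splitting over finitely generated undistorted subgroups with empty relative Morse boundary. It uses the halfspaces of the Bass--Serre tree and takes place in a Cayley graph, so it relies on undistortion and on coarse properties of Morse quasi-geodesics. Their theorem contains Theorem~\ref{thm:racg}, but not Theorem~\ref{thm:cat}. Cordes--Karrer--Ruane \cite{CKR} recently extended it to hierarchies of splittings. We do not reprove these results beyond the CAT(0) setting.

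Our proof has three steps. Let $\kappa$ be a component with at least two points.
\begin{enumerate}
\item Every wall has a side in which all rays to $\kappa$ eventually stay.
\item These sides have a common point $y$. By convexity, the rays from $y$ to $\kappa$ never leave any of them.
\item The intersection of these sides lies in one block.
\end{enumerate}
The simplification comes from step (2). Once $y$ is taken as the basepoint, no ray has to be followed through the tree, and the ends of the tree never appear. The proof needs no itineraries, no contraction or slimness criteria, no Arzel\`a--Ascoli argument and no estimates on Morse gauges.

The ingredients have precedents. Step (1) is the cutset property of \cite{BZK,Kar}, and halfspaces are the organizing device of \cite{FK}. The lemma behind step (2) is a weak form of the visibility property of Morse boundaries \cite{CS,Cor}. We prove it from the definition, using the nearest-point argument of \cite[Lem.~2.2]{Cor}. Finding a part of a tree-decomposition by orienting all edges is a familiar technique in graph theory \cite[Ch.~12]{Die}.

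\subsection{Organization of the paper}
Section~\ref{sec:blocks} introduces the two sides of a wall. Section~\ref{sec:cutset} proves the cutset property, and Section~\ref{sec:morse} constructs the common point. We prove Theorem~\ref{thm:cat} in Section~\ref{sec:proof} and Theorem~\ref{thm:racg} in Section~\ref{sec:racg}.

\section{Treelike block decompositions}\label{sec:blocks}

Throughout, $\Sigma$ is a proper CAT(0) space. We first treat locally finite decompositions, and then check that the decompositions in Theorem~\ref{thm:cat} are of this kind.

\subsection{Definitions and the sides of a wall}

\begin{defn}\label{def:blocks}
A \emph{block decomposition} of $\Sigma$ is a cover $\B$ by closed convex sets, the \emph{blocks}. Its \emph{adjacency graph} $\T$ has vertex set $\B$, with an edge $e=\{B,B'\}$ whenever $B\neq B'$ and $B\cap B'\neq\emptyset$. The closed convex set $Z_e=B\cap B'$ is the \emph{wall} of $e$. The decomposition is
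\begin{itemize}
\item \emph{treelike} if $\T$ is a tree and, for some $\epsilon>0$, any two distinct walls are at distance at least $\epsilon$;
\item \emph{locally finite} if each bounded set meets only finitely many blocks.
\end{itemize}
\end{defn}

Suppose that $\T$ is a tree. Since $\T$ has no triangle, a point lies in at most two blocks, and hence in the wall of at most one edge. Deleting an edge $e$ leaves two subtrees. The union of the blocks in one of them is called a \emph{side} of $e$, and we say that these blocks \emph{belong} to that side.

\begin{lemma}\label{lem:sides}
Suppose that $\B$ is locally finite and $\T$ is a tree. Then the two sides $H,H'$ of an edge $e$ are closed and convex, and $H\cap H'=Z_e$.
\end{lemma}

\begin{proof}
A locally finite union of closed sets is closed. Since $e$ is the only edge between the two subtrees, $H\cap H'=Z_e$. A geodesic segment with endpoints in $H$ that leaves $H$ must do so along a subsegment with endpoints in $H\cap H'=Z_e$. This is impossible, because $Z_e$ is a convex subset of $H$. The same applies to $H'$.
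\end{proof}

\subsection{Local finiteness}
The next lemma is not needed for Theorem~\ref{thm:racg}. It uses Sierpi\'nski's theorem \cite{Sie}, \cite[Thm.~6.1.27]{Eng}: \emph{if countably many pairwise disjoint closed sets cover a compact connected metric space, then at most one of them is non-empty.}

\begin{lemma}\label{lem:locfin}
Every treelike block decomposition of $\Sigma$ is locally finite.
\end{lemma}

\begin{proof}
A closed ball $K$ is compact, so it meets only finitely many of the $\epsilon$-separated walls. In particular, $\T$ has countably many edges, and so there are countably many blocks. Let $F$ be the union of the finitely many blocks that contain a wall meeting $K$. Each remaining block $B$ meets no other block inside $K$. Thus $K\cap F$ and these sets $K\cap B$ are pairwise disjoint closed sets covering the connected set $K$. Only one of them is non-empty, so $K$ meets finitely many blocks.
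\end{proof}

\section{Walls cut the visual boundary}\label{sec:cutset}

We recall the visual boundary and then show that a connected subset of it selects a side of each wall that it avoids.

\subsection{The visual boundary}
The following facts are in \cite[Ch.~II.8]{BH}. The \emph{visual boundary} $\partial\Sigma$ is the set of asymptoty classes $\gamma(\infty)$ of geodesic rays $\gamma$. Given a basepoint $p$, each class contains exactly one ray starting at $p$. Uniform convergence of these rays on compact sets defines the \emph{cone topology}, which does not depend on $p$.

For a closed convex set $C$, let $\partial C\subseteq\partial\Sigma$ consist of the classes of rays in $C$. If $p\in C$, then a class lies in $\partial C$ exactly when its ray from $p$ lies in $C$. In particular, $\partial C$ is closed. A \emph{tail} of a ray $\gamma$ is a set of the form $\gamma([t,\infty))$.

\subsection{The cutset property}

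\begin{lemma}\label{lem:cut}
Suppose that $\B$ is locally finite and $\T$ is a tree. Let $e$ be an edge and let $\kappa\subseteq\partial\Sigma\setminus\partial Z_e$ be connected. Then one side of $e$ contains a tail of every ray $\gamma$ with $\gamma(\infty)\in\kappa$.
\end{lemma}

\begin{proof}
Let $H,H'$ be the sides of $e$ and take the basepoint in $Z_e=H\cap H'$. Given a ray from the basepoint, one side contains arbitrarily distant points of it, and hence all of it by convexity. So the closed sets $\partial H$ and $\partial H'$ cover $\partial\Sigma$ and intersect in $\partial Z_e$. The connected set $\kappa$ therefore misses one of them, say $\partial H'$. A ray $\gamma$ with $\gamma(\infty)\in\kappa$ then has no tail in $H'$. As $H'$ is convex, $\gamma$ meets $H'$ in a bounded set, and so it has a tail in $H$.
\end{proof}

\section{Properties of the Morse boundary}\label{sec:morse}

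After recalling the definition, we prove the one lemma that uses the geometry of Morse rays. The last subsection is needed only for Corollary~\ref{cor:td}.

\subsection{The Morse boundary inside the visual boundary}\label{sec:morsedef}
Let $N\colon[1,\infty)\times[0,\infty)\to[0,\infty)$ be a function. A geodesic ray is \emph{$N$-Morse} if every $(K,L)$-quasi-geodesic with endpoints on the ray stays within distance $N(K,L)$ of it. It is \emph{Morse} if this holds for some $N$. A ray asymptotic to a Morse ray is Morse \cite[Lem.~2.5]{CS}. The classes of Morse rays form the set $\morse\Sigma\subseteq\partial\Sigma$, and $\rel{B}{\Sigma}=\partial B\cap\morse\Sigma$.

Let $\morse^N\Sigma_p$ be the set of classes of $N$-Morse rays from $p$, with the cone topology. A subset of $\morse\Sigma$ is declared closed if its intersection with each $\morse^N\Sigma_p$ is closed in $\morse^N\Sigma_p$. This topology does not depend on $p$ \cite{Cor}, so isometries of $\Sigma$ act on $\morse\Sigma$ by homeomorphisms. Directly from the definition, the inclusion $\morse\Sigma\to\partial\Sigma$ is continuous.

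\subsection{A point between two Morse rays}

\begin{lemma}\label{lem:point}
Let $\alpha$ and $\beta$ be distinct Morse rays starting at a point $p$. Then there is a point $y\in\Sigma$ lying in every closed convex set that contains a tail of $\alpha$ and a tail of $\beta$.
\end{lemma}

\begin{proof}
Let $z_n$ be the point of the segment $[\alpha(n),\beta(n)]$ nearest to $p$. A closed convex set containing tails of both rays contains $z_n$ for all large $n$. Since $\Sigma$ is proper, it suffices to show that $(z_n)$ is bounded, for then any accumulation point will serve as $y$.

Let $u\in[p,z_n]$ and $v\in[\alpha(n),\beta(n)]$. The choice of $z_n$ gives $d(u,z_n)\le d(u,v)$, and hence
\[
d(u,z_n)+d(z_n,v)\le 2d(u,z_n)+d(u,v)\le 3d(u,v).
\]
So $[p,z_n]\cup[z_n,\alpha(n)]$ and $[p,z_n]\cup[z_n,\beta(n)]$ are $(3,0)$-quasi-geodesics, with endpoints on $\alpha$ and on $\beta$ respectively. By the Morse property, there is a constant $R$, independent of $n$, such that $z_n$ is within $R$ of points $\alpha(s_n)$ and $\beta(t_n)$. Comparing distances to $p$ gives $|s_n-t_n|\le 2R$, and so $d(\alpha(s_n),\beta(s_n))\le 4R$. The function $s\mapsto d(\alpha(s),\beta(s))$ is convex, vanishes at $0$ and is not identically zero, so it tends to infinity. Hence $(s_n)$ is bounded, and so is $(z_n)$.
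\end{proof}

\subsection{Relative Morse boundaries}
The following lemma is due to Karrer \cite{Kar}; see also \cite[Lem.~2.3]{FK}. Since connected sets have connected images, it shows that Corollary~\ref{cor:td} follows from Theorems~\ref{thm:racg} and~\ref{thm:cat}.

\begin{lemma}
For a non-empty closed convex set $B\subseteq\Sigma$, the natural injection $\rel{B}{\Sigma}\to\morse B$ is continuous.
\end{lemma}

\begin{proof}
Take $p\in B$ and a closed set $A\subseteq\morse B$. Given $N$, choose a closed set $F\subseteq\partial B$ with $A\cap\morse^NB_p=F\cap\morse^NB_p$. A ray in $B$ that is $N$-Morse in $\Sigma$ is also $N$-Morse in $B$, so $A\cap\morse^N\Sigma_p=F\cap\morse^N\Sigma_p$. This set is closed in $\morse^N\Sigma_p$, because $F$ is closed in $\partial\Sigma$. Hence the preimage $A\cap\morse\Sigma$ of $A$ is closed in $\morse\Sigma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cat}}\label{sec:proof}

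By Lemma~\ref{lem:locfin}, Theorem~\ref{thm:cat} is a special case of the following statement.

\begin{thm}\label{thm:main}
Let $\B$ be a locally finite block decomposition of a proper CAT(0) space $\Sigma$ whose adjacency graph $\T$ is a tree. Assume that no Morse ray of $\Sigma$ lies in a wall. Then every connected component $\kappa$ of $\morse\Sigma$ with more than one point is a connected component of $\rel{B}{\Sigma}$ for some $B\in\B$.
\end{thm}

\begin{proof}
\emph{Step 1: choosing sides.}
By Section~\ref{sec:morsedef}, $\kappa$ is connected in $\partial\Sigma$. By hypothesis, it misses the boundary of every wall. Using Lemma~\ref{lem:cut}, label the sides of each edge $e$ as $H_e$ and $H'_e$ so that $H_e$ contains a tail of every ray representing a point of $\kappa$. Put $Y=\bigcap_e H_e$.

\emph{Step 2: $\kappa$ lies in the boundary of $Y$.}
Represent two distinct points of $\kappa$ by rays with a common origin. Every $H_e$ is closed and convex and contains tails of both, so Lemma~\ref{lem:point} gives a point $y\in Y$. A ray from $y$ to a point of $\kappa$ starts in the convex set $H_e$ and has a tail there. So it lies in $H_e$ for every $e$, and thus in $Y$.

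\emph{Step 3: $Y$ lies in a block.}
If $y$ lies in no wall, let $B$ be the block containing $y$. Otherwise $y\in Z_f$ for exactly one edge $f$, and we let $B$ be the endpoint of $f$ that belongs to $H_f$. In both cases $y\in B$, and $B$ belongs to $H_e$ for every edge $e$. Indeed, if $B$ belonged to $H'_e$, then $y\in H_e\cap H'_e=Z_e$, which would force $e=f$ and contradict the choice of $B$.

Now suppose that a point $x\in Y$ lies in a block $B'\neq B$. Let $e$ be the first edge of the geodesic in $\T$ from $B$ to $B'$. Then $B'$ belongs to $H'_e$, so $x\in H_e\cap H'_e=Z_e\subseteq B$. Hence $Y\subseteq B$.

Steps 2 and 3 give $\kappa\subseteq\partial B\cap\morse\Sigma=\rel{B}{\Sigma}$. Being a maximal connected subset of $\morse\Sigma$, the set $\kappa$ is also a maximal connected subset of this subspace.
\end{proof}

\begin{remark}
The three steps use only that $\kappa$ is connected in the cone topology, misses the boundaries of the walls, and contains two Morse points. Any subset of $\partial\Sigma$ with these properties therefore lies in the boundary of a block. In particular, Theorem~\ref{thm:main} holds for every topology on the set $\morse\Sigma$ that refines the cone topology.
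\end{remark}

\section{Application to RACGs}\label{sec:racg}

It remains to verify the hypotheses of Theorem~\ref{thm:main} for the Davis complex. We use the same blocks as \cite{Kar}.

\subsection{The block decomposition of the Davis complex}
We need the following standard facts; see \cite{Dav}. The Davis complex $\Sigma_\Delta$ is a proper CAT(0) cube complex on which $W_\Delta$ acts by isometries. Its vertex set is $W_\Delta$, and its cubes are spanned by the cosets $gW_K$, where $K\subseteq\Delta$ is a clique. For an induced subgraph $\Gamma$, the group $W_\Gamma$ embeds in $W_\Delta$, and $\Sigma_\Gamma$ is the convex subcomplex formed by the cubes with all vertices in $W_\Gamma$. Finally, $\Sigma_{J_1*J_2}=\Sigma_{J_1}\times\Sigma_{J_2}$.

\begin{prop}\label{prop:davis}
With $\Delta_1,\Delta_2,\Lambda$ as in Theorem~\ref{thm:racg}, the subcomplexes $g\Sigma_{\Delta_i}$, for $g\in W_\Delta$ and $i\in\{1,2\}$, form a locally finite block decomposition of $\Sigma_\Delta$. Its adjacency graph is a tree, and its walls are the translates of $\Sigma_\Lambda$.
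\end{prop}

\begin{proof}
No edge of $\Delta$ joins a vertex outside $\Delta_1$ to a vertex outside $\Delta_2$. So every clique lies in $\Delta_1$ or in $\Delta_2$, and every cube lies in a block. Each vertex lies in exactly two blocks, and a bounded set meets finitely many cubes. This gives local finiteness.

The presentations show that $W_\Delta=W_{\Delta_1}*_{W_\Lambda}W_{\Delta_2}$, and in particular $W_{\Delta_1}\cap W_{\Delta_2}=W_\Lambda$. Two distinct blocks meet if and only if they share a vertex $g$. In that case they are $g\Sigma_{\Delta_1}$ and $g\Sigma_{\Delta_2}$, and their intersection is $g\Sigma_\Lambda$. So the adjacency graph has the cosets $gW_{\Delta_i}$ as vertices, with $gW_{\Delta_1}$ joined to $gW_{\Delta_2}$. This is the Bass--Serre tree of the amalgam \cite[Ch.~I, Thm.~7]{Ser}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:racg}}
We show that no ray $\gamma$ in $\Sigma_\Lambda$ is Morse in $\Sigma_\Delta$. If $\Lambda$ is a clique, then $\Sigma_\Lambda$ is a cube and contains no ray.

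Otherwise $\gamma$ lies in the convex subcomplex $\Sigma_{J_1}\times\Sigma_{J_2}$. Both factors are unbounded, since neither $J_i$ is a clique. Write $\gamma(t)=(\gamma_1(a_1t),\gamma_2(a_2t))$, where $\gamma_i$ is a geodesic ray in $\Sigma_{J_i}$, $a_i\ge0$ and $a_1^2+a_2^2=1$. (If $a_i=0$, any ray $\gamma_i$ with the correct origin will do.) Then $\gamma$ issues from the corner of the isometrically embedded Euclidean quadrant $\gamma_1\times\gamma_2$. On one side of $\gamma$, this quadrant contains a sector of angle $\pi/4$. So for every $n$ it contains an isosceles right triangle with hypotenuse $\gamma([0,n])$. The two legs form a $(\sqrt2,0)$-quasi-geodesic with endpoints on $\gamma$ that reaches distance $n/2$ from $\gamma$. Thus $\gamma$ is not Morse.

By translation, no wall in Proposition~\ref{prop:davis} contains a Morse ray. Theorem~\ref{thm:main} now shows that a component of $\morse\Sigma_\Delta$ with more than one point is a component of $g\cdot\rel{\Sigma_{\Delta_i}}{\Sigma_\Delta}$ for some $g$ and $i$. Since $g$ acts on $\morse\Sigma_\Delta$ by a homeomorphism, the theorem follows. \qed

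\begin{thebibliography}{BZK21}

\bibitem[BZK21]{BZK}
M.~Ben-Zvi and R.~Kropholler, \emph{Right-angled Artin group boundaries}, Proc. Amer. Math. Soc. \textbf{149} (2021), 555--567.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CS15]{CS}
R.~Charney and H.~Sultan, \emph{Contracting boundaries of CAT(0) spaces}, J. Topol. \textbf{8} (2015), 93--117.

\bibitem[Cor17]{Cor}
M.~Cordes, \emph{Morse boundaries of proper geodesic metric spaces}, Groups Geom. Dyn. \textbf{11} (2017), 1281--1306. Corrigendum, with A.~Sisto and S.~Zbinden, ibid. \textbf{18} (2024), 1559--1563.

\bibitem[CKR26]{CKR}
M.~Cordes, A.~Karrer and K.~Ruane, \emph{Morse accessibility with applications to Coxeter groups}, with an appendix by V.~He and A.~Karrer, arXiv:2611.05332, 2026.

\bibitem[Dav08]{Dav}
M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, London Math. Soc. Monogr. Ser. 32, Princeton University Press, 2008.

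\bibitem[Die17]{Die}
R.~Diestel, \emph{Graph theory}, 5th ed., Grad. Texts in Math. 173, Springer, 2017.

\bibitem[Eng89]{Eng}
R.~Engelking, \emph{General topology}, revised ed., Heldermann, 1989.

\bibitem[FK22]{FK}
E.~Fioravanti and A.~Karrer, \emph{Connected components of Morse boundaries of graphs of groups}, Pacific J. Math. \textbf{317} (2022), no.~2; arXiv:2109.12064.

\bibitem[Kar23]{Kar}
A.~Karrer, \emph{Right-angled Coxeter groups with totally disconnected Morse boundaries}, Geom. Dedicata \textbf{217} (2023), article 71. Our statements and definitions follow the preprint arXiv:2105.04029 (2021).

\bibitem[Ser80]{Ser}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sie18]{Sie}
W.~Sierpi\'nski, \emph{Un th\'eor\`eme sur les continus}, T\^ohoku Math. J. \textbf{13} (1918), 300--303.

\end{thebibliography}

\end{document}
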